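\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hs}{\widehat{\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{A contact structure behind the resurgence of some Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Borinsky and Broadhurst which gives, in terms of six Stokes constants, the large order behaviour of every sector of the trans-series solving a Dyson-Schwinger equation of six-dimensional $\phi^3$ theory. General theory allows thirteen constants. Six suffice because the equation preserves a contact structure, as does its analogue of each odd order.
\end{abstract}

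\maketitle

\section{Introduction}

The perturbative solution of a Dyson-Schwinger equation is usually a divergent series. Exponentially small terms complete it to a trans-series, each sector of which diverges in its turn. Resurgence predicts that the late coefficients of a sector are governed by the early coefficients of its neighbours, through numbers called Stokes constants. There are few equations from quantum field theory for which this has been made explicit in all sectors.

Here we treat the equation
\begin{equation}\label{ode}
(gP-1)(gP-2)(gP-3)g=-3,\qquad P=x\Big(2x\frac{d}{dx}+1\Big),
\end{equation}
which describes the iterated one loop self-energy of $\phi^3$ theory in six dimensions. Its trans-series solution is
\begin{equation}\label{trans}
g=\sum_{2i+3j\le m}\big(x^{-35/12}e^{-1/x}\big)^m\,\sigma_1^{m-2i-3j}\,\hs_2^{\,i}\,\hs_3^{\,j}\,x^{5(i+j)}\sum_{n\ge0}a^{(m)}_{i,j}(n)x^n,
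\end{equation}
where
\[
\hs_2=\sigma_2+\kappa\sigma_1^2\log x,\qquad \hs_3=\sigma_3+\kappa\sigma_1^3\log x,\qquad \kappa=\frac{21265}{2304}.
\]
From high precision computations, Borinsky and Broadhurst \cite[Conjecture 1]{BB}, \cite{BB2} conjectured a complete asymptotic expansion of $a^{(m)}_{i,j}(n)$ as $n\to\infty$, for all $m,i,j$. Their formula has seventeen terms but only six undetermined constants. It is stated for a normalization of the trans-series which involves the number
\[
r=\frac{32642693907919}{36691771392}.
\]

Our main result, Theorem \ref{main}, is that this conjecture is true. The reason is that the parameters of the trans-series carry the contact form
\[
d\sigma_3-3\sigma_2\,d\sigma_1,
\]
and the leading Stokes jumps are contact vector fields. Such a field is determined by a single polynomial. Giving $\sigma_k$ weight $k$, the two polynomials we need have weights $2$ and $4$, and so they have $2+4$ coefficients. The number $r$ comes out of the requirement that the $\sigma_k$ be Darboux coordinates. The contact structure, and the resulting reduction in the number of constants, persist for the analogue of \eqref{ode} of any odd order.

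\medskip

Section \ref{DSE section} recalls where the equation comes from, constructs the contact form, and reviews earlier work. Section \ref{trans section} builds the trans-series and finds the contact form in its parameters. Section \ref{large section} computes the jump across the real axis, shows by two positivity arguments that the leading Stokes constants are nonzero, and then proves the main theorem. Section \ref{conclusion section} draws some consequences. Appendix \ref{numbers} contains the finite calculation which produces $\kappa$ and $r$.

\section{Dyson-Schwinger equations}\label{DSE section}

Insert the one loop self-energy graph of massless $\phi^3$ theory into one of its own edges, in all possible ways. Broadhurst and Kreimer \cite{BK} showed that the resulting anomalous dimension $\gamma(a)$ satisfies a differential equation of third order. With $g(x)=\gamma(-3x)/x$ this is \eqref{ode}, see \cite{BDM}. We write
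\[
A(x)=\sum_{n\geq 0} A_nx^n=\tfrac12+\tfrac{11}{24}x+\tfrac{47}{36}x^2+\cdots
\]
for its power series solution.

The dependence on the momentum is recovered by defining $L$ through $\partial_L=2x^2g\,\partial_x$ and putting $U=(-x)^{-1/2}$. Then $\partial_LU=g/U$, and $\partial_L(f/U)=(gPf)/U$ for any $f(x)$. So \eqref{ode} becomes
\begin{equation}\label{EF}
\partial_L(\partial_L-1)(\partial_L-2)(\partial_L-3)U=-3/U.
\end{equation}
In the variable $q=e^L$ this is the Euler-Lagrange equation of $\int(\frac12U_{qq}^2+3q^{-4}\log U)\,dq$. Its solutions thus form a symplectic manifold, and rescaling $q$ rescales the symplectic form. Equation \eqref{ode} describes the quotient by this rescaling, so we should expect a contact structure. We now check this directly, in greater generality.

Fix an odd integer $N\ge3$ and consider
\[
(gP-1)(gP-2)\cdots(gP-N)g=-N!/2 .
\]
Put $g_1=g$ and $g_{k+1}=(gP-k)g_k$, so that $g_{N+1}=-N!/2$. Then $\bg=(g_1,\dots,g_N)$ satisfies the equivalent system
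\begin{equation}\label{system}
x^2\frac{d\bg}{dx}=F(x,\bg),\qquad F=\frac{X}{2g_1}-\frac x2E,
\end{equation}
where the vector fields $X$ and $E$ have components $X_k=kg_k+g_{k+1}$ and $E_k=g_k$. The field $X$ is affine and vanishes at the point $\bg^*$ with $g_k^*=(-1)^{k-1}(k-1)!/2$. Its linear part has eigenvalues $j=1,\dots,N$, with eigenvectors $e_j=(1,\,j-1,\,(j-1)(j-2),\dots)$. We define coordinates $v_j$ by $\bg=\bg^*+\sum v_je_j$. Exterior derivatives are always taken at fixed $x$.

\begin{prop}\label{alpha}
The form
\[
\alpha=g_1\,dg_N+\sum_{k=1}^{N-1}(-1)^kX_k\,dg_{N-k}
\]
is a contact form near $\bg^*$, and $\Lie_F\alpha=\big(\frac{N}{2g_1}-x\big)\alpha$.
\end{prop}

\begin{proof}
As $N$ is odd, $\sum_{k=1}^N(-1)^kdg_k\wedge dg_{N+1-k}=0$, while $(-1)^kdg_k\wedge dg_{N-k}$ is unchanged by $k\mapsto N-k$. Hence
\[
d\alpha=\frac N2\sum_{k=1}^{N-1}(-1)^k\,dg_k\wedge dg_{N-k}.
\]
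At $\bg^*$ we have $\alpha=\frac12dg_N$, and $d\alpha$ is nondegenerate on its kernel. Next, $\alpha(X)=g_1X_N$ because the other terms cancel in pairs, and $\iota_Xd\alpha=N(\alpha-g_1dg_N)$. Cartan's formula gives $\Lie_{X/g_1}\alpha=N\alpha/g_1$. Finally $\Lie_E\alpha=2\alpha$ by homogeneity.
\end{proof}

The equation of order one belongs to Yukawa theory. Its coefficients count connected chord diagrams, and Borinsky and Dunne \cite{BD} found its full trans-series. For \eqref{ode}, Borinsky, Dunne and Meynig \cite{BDM} found the three resonant exponentials and the first logarithms. The form \eqref{trans}, the normalization and the large order formula are due to Borinsky and Broadhurst \cite{BB,BB2}, who tested the formula for $m\le8$.

That Stokes jumps act as vector fields in the parameters of a trans-series is \'Ecalle's bridge equation \cite{Ec}. For nonlinear systems see Costin \cite{Co} in the nonresonant case, and \cite{BrK,Ka}. This principle alone leaves thirteen constants in the large order formula for \eqref{ode}. The closest precedent for our reduction is in the Painlev\'e equations, whose Stokes maps preserve a symplectic form \cite{Bi}; see also \cite{BSSV} for their Stokes data.

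\section{The trans-series}\label{trans section}

This section puts \eqref{system} into normal form. We keep track of Borel summability as we go, so that no general theorem on resonant trans-series is needed.

\subsection{Summable series}

\begin{definition}
A series $f=\sum f_nx^n$ is \textbf{summable} if $\hat f(\zeta)=\sum_{n\ge1}f_n\zeta^{n-1}/(n-1)!$ converges near $0$ and continues to the open upper and lower half-planes, with at most exponential growth in closed subsectors. Its \textbf{sums} are
\[
f^\pm(x)=f_0+\int_0^{\infty e^{\pm i\vartheta}}e^{-\zeta/x}\hat f(\zeta)\,d\zeta,\qquad 0<\vartheta<\pi.
\]
\end{definition}

We use the following standard facts \cite{Ba,MS}. The sum $f^\pm$ is holomorphic and asymptotic to $f$ for small $x$ in each closed subsector of $-\frac\pi2<\pm\arg x<\frac{3\pi}2$. The difference $f^+-f^-$ is exponentially small in closed subsectors of the right and left half-planes. Summable series form an algebra closed under differentiation, integration, exponentiation, inversion of units, and division by $x$ when $f_0=0$. Taking sums respects these operations.

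We also use the case of a single level in Braaksma's theorem.

\begin{thm}[\cite{Br}]\label{braaksma}
Let $H(x,u)$ be analytic at $(0,0)\in\mathbb{C}\times\mathbb{C}^d$ with values in $\mathbb{C}^d$. Suppose $H(0,0)=0$ and $\partial_uH(0,0)$ is invertible. Then the unique power series solution of $x^2u'=H(x,u)$ with $u(0)=0$ is Borel summable along every ray which contains no eigenvalue of $\partial_uH(0,0)$.
\end{thm}

\begin{lemma}\label{scalar}
If $f$ is summable and $\lambda,\mu$ are real, then every power series solution of $x^2u'+(\lambda+\mu x)u=f$ is summable.
\end{lemma}

\begin{proof}
After subtracting a polynomial from $u$ we may assume that $u=O(x^n)$ with $n>1+|\mu|$. The equation becomes $(\zeta+\lambda)\hat u+\mu\int_0^\zeta\hat u=\hat f$. So $\hat u$ is the derivative of
\[
(\zeta+\lambda)^{-\mu}\int_0^\zeta(t+\lambda)^{\mu-1}\hat f(t)\,dt,
\]
which has the required properties whether or not $\lambda=0$.
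\end{proof}

\subsection{The normal form}

Give the variables $w_k$ and $\sigma_k$, and their differentials, \textbf{weight} $k$. Along the power series solution $\bg_0(x)$ of \eqref{system}, write the $k$th diagonal entry of $J=\partial_{\bg}F$ in the basis $e_j$ as $k+\beta_kx+O(x^2)$. For a monomial $w^p$ put $\mu_{k,p}=\sum_j p_j\beta_j-\beta_k$.

\begin{prop}\label{normal form}
There is a vector field $Y=\sum Y_k\partial_{w_k}$ with
\[
Y_k=(k+\beta_kx)w_k+\sum_p\nu_{k,p}\,x^{1-\mu_{k,p}}w^p,\qquad \nu_{k,p}\in\mathbb{Q},
\]
where $w^p$ runs over the nonlinear monomials of weight $k$ with $\mu_{k,p}\in\mathbb{Z}_{\le0}$, and there is a series $\Phi\in\mathbb{Q}[[x,w]]^N$, such that
\begin{equation}\label{conjugacy}
(x^2\partial_x+Y)\Phi=F(x,\Phi),\qquad \Phi(0,w)=\bg^*-\sum_k w_ke_k+O(w^2).
\end{equation}
The coefficient of each $w^p$ in $\Phi$ is summable.
\end{prop}

\begin{proof}
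The constant term $\bg_0$ is summable by Theorem \ref{braaksma}. For the term in $w_k$, work in the basis $e_j$ and let $u$ be an unknown vector with $u_k=1$ and $u(0)=e_k$. Adjoin to \eqref{system} the equations $x^2u'=Ju-(Ju)_ku$. The new eigenvalues are $j-k$ for $j\ne k$, so there is a summable solution $u$. We have $(Ju)_k=k+\beta_kx+x^2f$ with $f$ summable. Then $T_k=-u\exp\int_0^xf$ satisfies $x^2T_k'+(k+\beta_kx)T_k=JT_k$, and we take it as the coefficient of $w_k$.

Now write $\Phi=\bg_0+\sum_k \Psi_kT_k$ with $\Psi_k=w_k+O(w^2)$, and proceed by induction on the degree. The coefficients $\Psi_{k,p}$ and $Y_{k,p}$ of $w^p$ must satisfy
\begin{equation}\label{homological}
x^2\Psi_{k,p}'+(\lambda+\mu_{k,p}x)\Psi_{k,p}=f-Y_{k,p},
\end{equation}
where $\lambda$ is the weight of $w^p$ minus $k$, and $f$ is a summable series built from terms of lower degree. If $\lambda\neq0$ there is a power series solution with $Y_{k,p}=0$. If $\lambda=0$ the left side sends $x^n$ to $(n+\mu_{k,p})x^{n+1}$. There is then a solution provided we put into $Y_{k,p}$ the constant term of $f$ and, when $\mu_{k,p}\in\mathbb{Z}_{\le0}$, its term in $x^{1-\mu_{k,p}}$. These solutions are summable by Lemma \ref{scalar}.

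It remains to see that no such constant term occurs. The field $Y|_{x=0}$ is a Poincar\'e-Dulac normal form of $F(0,\cdot)=(1+2\sum v_j)^{-1}\sum jv_j\partial_{v_j}$. The latter is linear in the coordinates $v_j\exp(2j\sum_lv_l/l)$. A normal form of a linearizable field with diagonal linear part is itself linear, because its nonlinear part is its nilpotent Jordan component.
\end{proof}

The solutions of $x^2w'=Y$ are
\begin{equation}\label{flow}
w_k=x^{\beta_k}e^{-k/x}\,\hs_k,
\end{equation}
where $\hs$ is the image of a constant vector $\sigma$ under the flow, for time $\log x$, of
\[
Z=\sum_{k,p}\nu_{k,p}\,\sigma^p\partial_k,\qquad \partial_k=\partial/\partial\sigma_k.
\]
Since $Z$ preserves weight and raises degree, $\hs$ is polynomial in $\sigma$ and $\log x$. Substituting \eqref{flow} into $\Phi$ gives the trans-series. In the coordinates $(x,\sigma)$ the operator $x^2\partial_x+Y$ is just $x^2\partial_x$.

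\subsection{The contact form in the parameters}

\begin{prop}\label{theta}
We have $\Phi^*\alpha=h\theta$, where $h$ is a unit of $\mathbb{Q}[[x,w]]$ with summable coefficients and
\[
\theta=x^{\beta_N}e^{-N/x}\,\theta_0(\sigma).
\]
Here $\theta_0=d\sigma_N+\cdots$ is a polynomial contact form of weight $N$, independent of $x$, and $\Lie_Z\theta_0=0$.
\end{prop}

\begin{proof}
Let $h$ be the coefficient of $dw_N$ in $\Phi^*\alpha$. It is a unit since $\alpha(e_N)\ne0$ at $\bg^*$. By Proposition \ref{alpha} and \eqref{conjugacy}, the operator $x^2\partial_x+\Lie_Y$ multiplies $\theta=\Phi^*\alpha/h$ by a function. The coefficient of $dw_N$ identifies this function:
\[
(x^2\partial_x+\Lie_Y)\theta=(N+\beta_Nx)\theta .
\]
On forms of weight $m$ the operator acts as $m$ plus terms which raise the order in $x$. So $\theta$ has pure weight $N$. In the variables $\hs$ we can therefore write $\theta=x^{\beta_N}e^{-N/x}\sum_cx^c\theta_c(\hs)$, with rational exponents $c$ and forms $\theta_c$ of weight $N$. The equation says that $(c+\Lie_Z)\theta_c=0$. As $\Lie_Z$ is nilpotent on forms of weight $N$, only $\theta_0$ survives. It is invariant under the flow of $Z$, so $\theta_0(\hs)=\theta_0(\sigma)$. It is a contact form because $\alpha$ is.
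\end{proof}

\subsection{The third order equation}

For $N=3$ we can be explicit.

\begin{prop}\label{third}
Equation \eqref{ode} has a unique solution of the form \eqref{trans} with
\begin{equation}\label{norm}
a^{(1)}_{0,0}(0)=a^{(2)}_{1,0}(0)=a^{(3)}_{0,1}(0)=-1,\quad a^{(3)}_{1,0}(0)=-4,\quad a^{(2)}_{0,0}(5)=2r,\quad a^{(3)}_{0,0}(5)=6r.
\end{equation}
It is the first component of a series $\Phi$ as in Proposition \ref{normal form} for which
\[
\theta_0=d\sigma_3-3\sigma_2\,d\sigma_1,\qquad Z=\kappa Z_0,\qquad Z_0=\sigma_1^2\partial_2+\sigma_1^3\partial_3 .
\]
\end{prop}

The six values \eqref{norm} are those used in \cite{BB,BB2}.

\begin{proof}
Along $\bg_0$ we have $2g_1=1+\frac{11}{12}x+O(x^2)$ and $X=\frac x2\bg^*+O(x^2)$. Thus
\[
J=\big(1-\tfrac{11}{12}x\big)\partial_{\bg}X-x\,\bg^*\otimes dg_1-\tfrac x2+O(x^2),\qquad \bg^*=\tfrac32e_1-\tfrac32e_2+\tfrac12e_3 .
\]
This gives $\beta_1=-\frac{35}{12}$, $\beta_2=2\beta_1+5$ and $\beta_3=3\beta_1+5$. The resonant terms $w_1^2\partial_{w_2}$, $w_1w_2\partial_{w_3}$, $w_1^3\partial_{w_3}$ have $\mu=-5,0,-5$.

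By Proposition \ref{theta}, $\theta_0=d(\sigma_3+b\sigma_1\sigma_2+b'\sigma_1^3)+c\,\sigma_2d\sigma_1$ for some rational $b,b',c$. Taking $w_3+bw_1w_2+b'x^5w_1^3$ as the new $w_3$ preserves the conclusions of Proposition \ref{normal form}. So we may assume $b=b'=0$.

To find $c$, put $x=0$. The components of $F$ are then $jv_j/(1+2v_1+2v_2+2v_3)$. By \eqref{conjugacy} the coefficients of $w_1w_2$ in $v_1$ and $v_2$ are $-1$ and $-4$. Call $\xi$ the one in $v_3$. Since
\[
\alpha=(1+2v_3)\,dv_3+(3v_3-v_1)\,dv_2+(2v_2+6v_3)\,dv_1,
\]
the coefficients of $dw_3$, $w_1dw_2$ and $w_2dw_1$ in $\Phi^*\alpha$ are $-1$, $\xi-1$ and $\xi+2$. Hence $\xi=1$ and $c=-3$, and the coefficient of $w_1w_2$ in $g_1=\frac12+\sum v_j$ is $-4$.

Write $Z=\kappa\sigma_1^2\partial_2+(\kappa'\sigma_1\sigma_2+\kappa''\sigma_1^3)\partial_3$, with $\kappa$ not yet known. From $\Lie_Z\theta_0=0$ we get $\kappa'=0$ and $\kappa''=\kappa$. The first component of $\Phi$ now has the form \eqref{trans}, with $a^{(m)}_{i,j}(n)$ the coefficient of $x^nw_1^{m-2i-3j}w_2^iw_3^j$. It takes the first four values in \eqref{norm}.

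For any $\tau$ the substitution
\begin{equation}\label{shift}
(w_1,w_2,w_3)\mapsto(w_1,\ w_2+\tau x^5w_1^2,\ w_3+\tau x^5w_1^3)
\end{equation}
preserves $Y$, $\theta$ and these four values. It lowers $a^{(2)}_{0,0}(5)$ by $\tau$ and $a^{(3)}_{0,0}(5)$ by $5\tau$, so we can arrange that $a^{(2)}_{0,0}(5)=2r$. The calculation of Appendix \ref{numbers} gives
\begin{equation}\label{two numbers}
\kappa=\frac{21265}{2304},\qquad 5a^{(2)}_{0,0}(5)-a^{(3)}_{0,0}(5)=4r,
\end{equation}
which completes the proof of existence.

For uniqueness, any solution of the form \eqref{trans} gives a power series solution of the differential equation in \eqref{conjugacy}. Take a monomial of least degree in $w$ at which two such solutions differ. In the basis $T_k$ the difference solves \eqref{homological} with right side zero. So it is a nonzero multiple of one of $w_1T_1$, $w_2T_2$, $w_3T_3$, $w_1w_2T_3$, $x^5w_1^2T_2$, $x^5w_1^3T_3$. Each of these changes one of the values \eqref{norm}.
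\end{proof}

\section{Large order behaviour}\label{large section}

The late coefficients of a summable series $f$ are read off from the jump between its sums. Apply Cauchy's formula to $f^+$ on a small upper half-disc of radius $\varrho$ and to $f^-$ on the lower half-disc. Adding the results and expanding at $0$ gives the Cauchy-Heine formula
\begin{equation}\label{CH}
f_n=\frac1{2\pi i}\int_{-\varrho}^{\varrho}\frac{f^+(x)-f^-(x)}{x^{n+1}}\,dx+O(\varrho^{-n}).
\end{equation}
We first compute the jump, then show that its leading constants do not vanish, and finally put the two together.

\subsection{The jump is a contact vector field}

In this subsection $N$ is again any odd order. For $\epsilon=\pm1$ let $\Omega_\epsilon$ be the sector $|\arg(\epsilon x)|\le\pi/4$, fix a branch of $\log x$ there, and put $\be=|e^{-\epsilon/x}|$. Estimates for series in $w$ are meant coefficient by coefficient, as $x\to0$ in $\Omega_\epsilon$. A vector field in $\sigma$ acts on series in $w$ through \eqref{flow}. We say it is \textbf{contact} if its Lie derivative sends $\theta_0$ to a multiple of $\theta_0$.

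\begin{prop}\label{jump}
There is a polynomial contact vector field $V_\epsilon$ in $\sigma$, which is independent of $x$ and lowers weight by $\epsilon$, such that
\[
\Phi^+-\Phi^-=V_\epsilon\Phi^-+O(\be^{3/2})\qquad\text{in }\Omega_\epsilon.
\]
\end{prop}

\begin{proof}
Work modulo the terms of degree greater than some large fixed number. Put $\delta=\Phi^+-\Phi^-$, so that $\delta=O(\be^a)$ for some $0<a<1$. Since $\partial_w\Phi^-$ is invertible, $\delta=V\Phi^-$ for a unique vector field $V$ in $w$, depending on $x$, and $V=O(\be^a)$. Both $\Phi^\pm$ satisfy \eqref{conjugacy}. Subtracting and using Taylor's formula for $F$ we find
\[
[x^2\partial_x+Y,V]=O(\be^{2a}).
\]

Let $V^{(j)}$ be the part of $V$ which lowers weight by $\epsilon j$, and let $c_j(x)$ be the list of its coefficients in the coordinates $\sigma$. Its coefficients in the coordinates $w$ are obtained from $e^{-\epsilon j/x}c_j$ by a matrix which, like its inverse, grows at most as a power of $1/|x|$. Hence for each noninteger $b<2a$,
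\[
x^2c_j'=O(\be^{b-j}).
\]
We integrate this along rays. For $j>b$ it gives $c_j=O(\be^{b-j})$. For $j<b$ it shows that $c_j$ has a limit at $0$, from which it differs by $O(\be^{b-j})$. For $j\le0$ the limit is zero, because $V=O(\be^a)$.

It follows that $a$ can be replaced by any number less than $\min(2a,1)$. After finitely many such steps $a>3/4$, and we can take $3/2<b<2$. Then only $j=1$ can have a nonzero limit. Calling this limit $V_\epsilon$, we have $V=V_\epsilon+O(\be^{3/2})$. The limit does not depend on the truncation.

Finally, $(\Phi^\pm)^*\alpha=h^\pm\theta$ by Proposition \ref{theta}. Expanding to first order in $\delta$ gives
\[
(h^+-h^-)\theta=\Lie_{V_\epsilon}(h^-\theta)+O(\be^{3/2}),
\]
so $\theta\wedge\Lie_{V_\epsilon}\theta=O(\be^{3/2})$. But each coefficient of this form is $e^{-\epsilon/x}$ times a finite sum of terms $x^c(\log x)^l$. Therefore the form is zero.
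\end{proof}

\subsection{Two positivity arguments}

From here on $N=3$. The conjecture writes four of its constants as ratios, so we need to know that the two denominators are not zero. For the first we compare with the root-share recurrence for connected chord diagrams \cite{NW}, whose weighted form is used for Dyson-Schwinger equations in \cite{MY}.

\begin{lemma}\label{forward}
We have $A_n\ge\Gamma(n+\frac12)/(2\sqrt\pi)$ for all $n$.
\end{lemma}

\begin{proof}
The series $h_k=(-1)^{k-1}g_k$ satisfy $kh_k=h_{k+1}+h_1Ph_k$ with $h_4=3$. By induction their coefficients are nonnegative. The case $k=1$ then gives
\[
A_n\ge\sum_{j=0}^{n-1}(2j+1)A_jA_{n-1-j}\ge\big(n-\tfrac12\big)A_{n-1}.\qedhere
\]
\end{proof}

The second constant multiplies terms which are subdominant and alternate in sign, so we look for positivity in the variable $L$ instead.

\begin{lemma}\label{backward}
Let $C=\sum_na^{(2)}_{1,0}(n)x^n$. Then $C^+-C^-$ is not $O(\be^{3/2})$ in $\Omega_{-1}$.
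\end{lemma}

\begin{proof}
Put $z=-1/x$. By Theorem \ref{braaksma} the series $A$ is also summable along the negative axis. So $A^\pm$ are one function $A$, holomorphic for large $z$ with $|\arg z|\le7\pi/8$ and real for real $z$. Let
\[
L=z+\tfrac{11}{12}\log z+o(1)
\]
be a primitive of $1/(2A)$ with respect to $z$. As $dL/dz\to1$, the function $U=z^{1/2}$ is holomorphic in $L$ for large $L$ with $|\arg L|\le3\pi/4$. It solves \eqref{EF}, and $1/U\sim2U'\sim L^{-1/2}$.

By Laplace inversion along a Hankel contour, $1/U$ and $U'$ are the Laplace transforms of continuous real functions $\varphi$ and $\chi$ on $(0,\infty)$. These grow at most exponentially, and $\varphi\sim2\chi\sim(\pi\rho)^{-1/2}$ as $\rho\to0$. Equation \eqref{EF} and the identity $-(1/U)'=U'/U^2$ become
\[
(\rho+1)(\rho+2)(\rho+3)\chi=3\varphi,\qquad \rho\,\varphi=\chi*\varphi*\varphi .
\]
At a first zero of $\varphi$ the convolution would be positive. Hence $\varphi>0$ everywhere.

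Now $A+\varepsilon z^{5/6}e^{2z}C^\pm$ solves \eqref{ode} to first order in $\varepsilon$. Let $Q$ be the power series with $x^2Q'+(2-\frac56x)Q=C/(2A^2)$. It is summable by Lemma \ref{scalar}, and $Q(0)=-1$. The perturbation changes $L$ by $-\varepsilon z^{5/6}e^{2z}Q^\pm$ at fixed $z$. So it changes $U$ by $\varepsilon U'z^{5/6}e^{2z}Q^\pm$ at fixed $L$. Linearizing \eqref{EF}, we see that $u^\pm=-2e^{-2L}U'z^{5/6}e^{2z}Q^\pm$ satisfies
\begin{equation}\label{linear}
(\partial_L+2)(\partial_L+1)\partial_L(\partial_L-1)u^\pm=3U^{-2}u^\pm .
\end{equation}
Moreover $u^\pm\sim L^{-3/2}$ for $-\pi/4\le\pm\arg L\le3\pi/4$.

Suppose that $C^+-C^-=O(|e^{-3z/2}|)$. Integrating the equation for $Q$ and using Cauchy's estimates, $u^+-u^-$ and its derivatives are $O(e^{-5L/4})$ for real $L$. Put
\[
\omega_T(\rho)=\frac1{2\pi i}\int_{T-i\infty}^{T}e^{\rho L}u^-\,dL+\frac1{2\pi i}\int_T^{T+i\infty}e^{\rho L}u^+\,dL .
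\]
This is real, continuous in $\rho$, and $O(e^{\rho T})$. Also $2\pi i\,\partial_T\omega_T=-e^{\rho T}(u^+-u^-)(T)$. So as $T\to\infty$ it converges uniformly for $\rho\le1$ to a continuous function $\omega$ which vanishes for $\rho<0$. Taking $T=1/\rho$ and rescaling $L$ shows that $\omega(\rho)\sim\rho^{1/2}/\Gamma(\frac32)$ as $\rho\to0^+$.

Apply the same transform to \eqref{linear}. On the left we integrate by parts, and the boundary terms at $T$ tend to zero. On the right we write $U^{-2}$ as the Laplace transform of $\varphi*\varphi$ and use Fubini's theorem and dominated convergence. The result is
\[
(2-\rho)(1-\rho)\rho(1+\rho)\,\omega(\rho)=3\int_0^\rho(\varphi*\varphi)(t)\,\omega(\rho-t)\,dt\qquad(0<\rho\le1).
\]
Take for $\rho$ the first zero of $\omega$ in $(0,1)$, or $\rho=1$ if there is none. The left side is zero and the right side is positive, a contradiction.
\end{proof}

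\subsection{The main theorem}

\begin{thm}\label{main}
Let $a^{(m)}_{i,j}(n)$ be as in Proposition \ref{third}, and let it be zero if $i$, $j$ or $m-2i-3j$ is negative. There are real constants $S_1,d_1,S_3,f_1,c_1,c_2$, with $S_1>0$ and $S_3\ne0$, such that for all $i,j,K\ge0$ and $s=m-2i-3j\ge0$,
\[
a^{(m)}_{i,j}(n)=\sum_{k=0}^{K-1}\Big(S_1B^+_{n,k}+(-1)^{n-k}S_3B^-_{n,k}\Big)+O\Big(\Gamma\big(n+\tfrac{35}{12}-K\big)\Big)
\]
as $n\to\infty$, where
\begin{align*}
B^+_{n,k}={}&-(s+1)\,a^{(m+1)}_{i,j}(k)\,\Gamma\big(n-k+\tfrac{35}{12}\big)\\
&+\Big(4(i+1)a^{(m+1)}_{i+1,j}(k)+6(j+1)a^{(m+1)}_{i,j+1}(k)\Big)\big(\tfrac\kappa2\Gamma'+d_1\Gamma\big)\big(n-k-\tfrac{25}{12}\big),\\
B^-_{n,k}={}&\Big((s+1)a^{(m-1)}_{i-1,j}(k)+\tfrac32(j+1)a^{(m-1)}_{i-2,j+1}(k)\Big)\Gamma\big(n-k+\tfrac{25}{12}\big)\\
&-2(s-2i-1)\,a^{(m-1)}_{i,j}(k)\,\big(\tfrac\kappa2\Gamma'+f_1\Gamma\big)\big(n-k-\tfrac{35}{12}\big)\\
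&-\Big(8(i+1)a^{(m-1)}_{i+1,j}(k)+6(j+1)a^{(m-1)}_{i,j+1}(k)\Big)\big(\tfrac{\kappa^2}4\Gamma''+\kappa c_1\Gamma'+c_2\Gamma\big)\big(n-k-\tfrac{95}{12}\big)\\
&-(f_1-c_1)\Big(2(i+1)a^{(m-1)}_{i+1,j-1}(k)+6(i+j)a^{(m-1)}_{i,j}(k)\Big)\Gamma\big(n-k-\tfrac{35}{12}\big).
\end{align*}
\end{thm}

With $\Gamma'=\Gamma\psi$ and $\Gamma''=\Gamma(\psi^2+\psi')$ this is Conjecture 1 of \cite{BB}.

\begin{proof}
On both halves of the real axis put $y=|x|^{-35/12}e^{-1/x}$ and $\ell=\kappa\log|x|$, and define $\sigma$ by
\[
w_1=y\sigma_1,\qquad w_2=x^5y^2(\sigma_2+\ell\sigma_1^2),\qquad w_3=x^5y^3(\sigma_3+\ell\sigma_1^3).
\]
This differs from \eqref{flow} by a weighted rescaling and a flow of $Z$, so Proposition \ref{jump} still applies. As $\Phi^\pm$ are complex conjugate on the real axis, the fields $V_{\pm1}$ are purely imaginary.

A contact field $V$ is determined by $\theta_0(V)$. Indeed, if $\theta_0(V)=0$ then $\iota_Vd\theta_0$ vanishes on $\ker\theta_0$, which forces $V=0$. Consider the following fields.
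\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
V&\theta_0(V)&[V,Z_0]&\text{factor}\\\hline
K_0=\partial_1&-3\sigma_2&\frac12K_1&y\\
K_1=4\sigma_1\partial_2+6\sigma_1^2\partial_3&6\sigma_1^2&0&x^5y\\\hline
M_0=\sigma_2\partial_1+\frac32\sigma_2^2\partial_3&-\frac32\sigma_2^2&-M_1&x^{-5}y^{-1}\\
M_1=\sigma_1^2\partial_1-2\sigma_1\sigma_2\partial_2&-3\sigma_1^2\sigma_2&\frac12M_2&y^{-1}\\
M_2=8\sigma_1^3\partial_2+6\sigma_1^4\partial_3&6\sigma_1^4&0&x^5y^{-1}\\
M_3=(2\sigma_3+6\sigma_1\sigma_2)\partial_2+6\sigma_1\sigma_3\partial_3&6\sigma_1\sigma_3&-M_2&y^{-1}
\end{array}
\]
The first five preserve $\theta_0$, and $\Lie_{M_3}\theta_0=6\sigma_1\theta_0$. The second column runs through all monomials of weights $2$ and $4$. So $V_1$ is a combination of the $K_l$, and $V_{-1}$ is a combination of the $M_l$.

The coefficient of $K_0$ is not zero. Otherwise $A^+-A^-=O(\be^{3/2})$ on both sides, and \eqref{CH} would contradict Lemma \ref{forward}. The coefficient of $M_0$ is not zero either. Otherwise $V_{-1}\Phi^-$ would have no term in the monomial $w_2$, contradicting Lemma \ref{backward}. We may therefore define the six real constants by
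\[
V_1=2\pi iS_1(-K_0+d_1K_1),\qquad V_{-1}=2\pi iS_3\big(M_0+2f_1M_1-c_2M_2+(f_1-c_1)M_3\big).
\]

In the coordinates $(\sigma_1,\ \sigma_2+\ell\sigma_1^2,\ \sigma_3+\ell\sigma_1^3)$ a field $V$ of the table reads $V+\ell[V,Z_0]+\frac12\ell^2[[V,Z_0],Z_0]$. So in those coordinates
\begin{equation}\label{hatted}
\begin{aligned}
V_1&=2\pi iS_1\big(-K_0+(d_1-\tfrac12\ell)K_1\big),\\
V_{-1}&=2\pi iS_3\big(M_0+(2f_1-\ell)M_1-(c_2-c_1\ell+\tfrac14\ell^2)M_2+(f_1-c_1)M_3\big).
\end{aligned}
\end{equation}
Passing on to the coordinates $w$ leaves the formula for each field unchanged and multiplies it by the factor in the last column.

Now take the coefficient of $w_1^sw_2^iw_3^j$ in the first component of Proposition \ref{jump}, and replace each sum on the right by the first $K$ terms of its series. The total error is $O(e^{-1/|x|}|x|^{K-35/12})$, which contributes $O(\Gamma(n+\frac{35}{12}-K))$ to \eqref{CH}. In the remaining terms we extend the integrals to infinity, at a cost of $O(\varrho^{-n})$. For integers $d$, $l\geq0$ and large $n$,
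\begin{align*}
\int_0^\infty y\,x^{5d+k}\,\ell^{\,l}\frac{dx}{x^{n+1}}&=(-\kappa)^l\,\Gamma^{(l)}\big(n-k+\tfrac{35}{12}-5d\big),\\
\int_{-\infty}^0y^{-1}x^{5d+k}\,\ell^{\,l}\frac{dx}{x^{n+1}}&=(-1)^{n-k+d+1}(-\kappa)^l\,\Gamma^{(l)}\big(n-k-\tfrac{35}{12}-5d\big).
\end{align*}
The fields $K_0,K_1,M_0,M_1,M_2,M_3$ of \eqref{hatted} now give, in this order, the six lines of the statement. The case $m=0$ reads $A_n\sim S_1\Gamma(n+\frac{35}{12})$, so $S_1>0$.
\end{proof}

\section{Consequences and conclusions}\label{conclusion section}

\subsection{Equations of higher order}

For any odd $N$, Proposition \ref{jump} and \eqref{CH} give the complete large order expansion of every sector in terms of $V_1$ and $V_{-1}$. These fields are determined by the polynomials $\theta_0(V_{\pm1})$, of weights $N\mp1$ in $\sigma_1,\dots,\sigma_N$. So at most $p(N-1)+p(N+1)-1$ Stokes constants appear, where $p$ is the partition function. For $N=3$ this is six, against the $4+9$ coefficients of two arbitrary fields of the same weights.

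\subsection{The normalization}

The proof uses the last two values in \eqref{norm} only through the relation \eqref{two numbers}. The theorem therefore holds for the whole family of normalizations \eqref{shift}, which act on $V_{\pm1}$ by the flow of $Z_0$. By \eqref{hatted} this adds a common constant to $d_1$, $f_1$ and $c_1$, and it fixes the five numbers
\[
S_1,\qquad S_3,\qquad f_1-d_1,\qquad c_1-d_1,\qquad c_2-c_1^2 .
\]
In \cite{BB} the computed values of $d_1,f_1,c_1$ all lie between $-44$ and $-40$, and $c_2/c_1^2\approx1.0002$. Both features reflect the size of the common shift.

\subsection{An equation without logarithms}

Borinsky and Broadhurst also consider $(gP-1)(gP-2)g=1$, which is resonant and yet shows no logarithm in its $\sigma_1^2$ sector. The order is even, so there is no contact form. There is instead an invariant surface: the function $I=(gP-1)g+\frac12+\frac x2g^2$ satisfies $x^2I'=I/g$ exactly when $g$ solves the equation. So every solution of the first order equation $I=0$ solves the second order one. The trans-series of $I=0$ involves a single exponential and has no resonance, which accounts for the missing logarithm.

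We have not addressed the values of the Stokes constants, which are known only numerically, or the jumps of higher exponential order.

\appendix

\section{The numbers}\label{numbers}

Here we prove \eqref{two numbers}. For $N=3$ we have
\[
\alpha=dH+3g_2\,dg_1,\qquad H=g_1g_3-g_1g_2-\tfrac12g_2^2 .
\]
Restrict $\Phi$ to $w_2=w_3=0$ and use $g_1-\frac12$ in place of $w_1$ as the variable, so that $H=S(x,g_1)$. The form $\theta=dw_3-3w_2dw_1$ vanishes on this curve, hence $g_2=-\frac13\partial_{g_1}S$. Apply $x^2\partial_x+Y_1\partial_{w_1}$ to $H-S=0$ and use \eqref{conjugacy}. This gives the Hamilton-Jacobi equation
\[
x^2\partial_xS=\alpha(F)-\kappa x^6hw_1^3,\qquad \alpha(F)=\tfrac32(g_3-1)-x\big(S+\tfrac32g_1g_2\big).
\]
Put $x=12t$, $G=2g_1=1+\eta$, $\Sigma=4S$ and $\Pi=2g_2=-\frac13\partial_\eta\Sigma$. At $t=0$ we have $h=-1+O(\eta)$ and $w_1=-\eta/2+O(\eta^2)$. Eliminating $g_3$ we get
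\[
\Sigma+G\Pi+\tfrac12\Pi^2-2G=tG\big(4t\partial_t\Sigma+4\Sigma+6G\Pi\big)+\tfrac16\,12^6\kappa\,t^6\eta^3\pmod{t^7,\ t^6\eta^4}.
\]

Write $\Sigma=\sum_k t^k\Sigma_k$. The curve leaves $\bg^*$ in the direction $e_1$, so $\Sigma_0=\frac52+3\eta+O(\eta^3)$. The coefficient of $t^k\eta^j$ in $\Sigma$ enters the same coefficient of the equation with the factor $1-j/3$. For $j\ne3$ this determines it from earlier ones. The coefficient $\xi_k$ of $t^k\eta^3$ enters the coefficient of $t^{k+1}\eta^3$ linearly, with the factor $20-4k$. (For $k=0$ the terms in $\xi_0^2$ cancel, leaving $20\xi_0=0$.) We find $\Sigma_0=\frac52+3\eta$ and
\begin{align*}
\Sigma_1&=4+15\eta+18\eta^2+\tfrac92\eta^3,\\
\Sigma_2&=-\tfrac{21}2-60\eta-\tfrac{189}2\eta^2-\tfrac{87}2\eta^3+\tfrac{27}8\eta^4,\\
\Sigma_3&=94+\tfrac{981}2\eta+\tfrac{2079}2\eta^2+108\eta^3+\tfrac{1593}4\eta^4+\tfrac{81}8\eta^5,\\
\Sigma_4&=-\tfrac{989}2-\tfrac{10365}2\eta+\tfrac{25065}4\eta^2-40815\eta^3+\tfrac{79515}4\eta^4-\tfrac{8991}8\eta^5+\tfrac{405}{16}\eta^6,\\
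\Sigma_5&=\tfrac{24765}2-140808\eta+1324350\eta^2+\xi_5\eta^3+\tfrac{13687515}8\eta^4+O(\eta^5),\\
\Sigma_6&=\tfrac{6124479}8-17709354\eta+\big(\tfrac{81866277}4-33\xi_5\big)\eta^2+O(\eta^3).
\end{align*}
In the coefficient of $t^6\eta^3$ the unknown $\xi_5$ drops out. What remains is $\frac16\,12^6\kappa=4593240$, that is, $\kappa=21265/2304$.

The substitution \eqref{shift} changes $\xi_5$ by a nonzero multiple of $\tau$ and fixes $5a^{(2)}_{0,0}(5)-a^{(3)}_{0,0}(5)$. So we may take $\xi_5=0$. On our curve the first component of \eqref{conjugacy} is
\[
12t^2\partial_tG+(1-35t)w_1\partial_{w_1}G=R(t,G)\pmod{t^6w_1^2},\qquad R=1+\Pi/G-6tG .
\]
Write $G=G_0+W+G_2W^2+G_3W^3+\cdots$ with $W=-2b(t)w_1$ and $b(0)=1$, and expand $R=\sum_jR_j(t)(G-G_0)^j$. Then
\begin{align*}
12t^2G_0'&=R_0,& 12t^2G_2'+R_1G_2&=R_2\pmod{t^6},\\
12t^2b'&=(R_1-1+35t)\,b,& 12t^2G_3'+2R_1G_3&=2R_2G_2+R_3\pmod{t^6}.
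\end{align*}
The solutions have the following coefficients.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|rrrrrrr}
&1&t&t^2&t^3&t^4&t^5&t^6\\\hline
G_0&1&11&376&20241&1427156&121639250&12007003824\\
R_1&1&-35&-291&-20536&-1512621&-138521700&-14572923146\\
R_2&-1&\frac{71}2&320&\frac{47305}2&1858940&\frac{687675897}4&\\
R_3&1&-\frac{93}2&-189&-\frac{49723}2&-\frac{4055193}2&-\frac{775770603}4&\\
G_2&-1&\frac12&\frac{81}2&\frac{7415}2&364665&\frac{125294121}4&\\
G_3&\frac32&-\frac{27}4&-\frac{393}2&-\frac{55491}4&-\frac{2487411}2&-\frac{867000981}8&\\
b^2&1&-\frac{97}2&-\frac{12845}{24}&-\frac{962345}{48}&-\frac{2320047677}{1152}&-\frac{154810274621}{768}&\\
b^3&1&-\frac{291}4&\frac{2537}{32}&-\frac{444777}{128}&-\frac{3724220069}{2048}&-\frac{1644486327101}{8192}&
\end{array}
\]
The coefficients of $w_1^2$ and $w_1^3$ in $g_1$ are $2G_2b^2$ and $-4G_3b^3$. Hence
\[
12^5\Big(5a^{(2)}_{0,0}(5)-a^{(3)}_{0,0}(5)\Big)=5\cdot\frac{243544236521}{576}-\frac{5032384642089}{4096}=\frac{32642693907919}{36864},
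\]
and this is $12^5\cdot4r$.

\end{document}
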